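\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\pgreedy}{\textsc{Perturbed-Greedy}}
\newcommand{\fgreedy}{\textsc{Filtered-Greedy}}

\title{Online Vertex-Weighted Bipartite Matching\\ with $\log\log n$ Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online vertex-weighted bipartite matching, $n$ weighted vertices are given
in advance, and their neighbors arrive one by one in adversarial order.
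Aggarwal, Goel, Karande and Mehta~\cite{AGKM11} obtained the optimal
competitive ratio $1-1/e$ by drawing an independent random real number for
each weighted vertex.

We show that $\log\log n+O(\log(1/\eps))$ random bits \emph{in total} give the
ratio $1-1/e-\eps$. We also show that $\log\log n+\log(1/\eps)-O(1)$ bits are
necessary for $n^{-1/4}\le\eps\le 1/50$, and that the exact ratio $1-1/e$ costs
$\Theta(\log n)$ bits. An explicit polynomial-time version of our algorithm has
ratio $1-1/e-o(1)$ with $(1+o(1))\log\log n$ bits. To our knowledge, the best
previous ratio with a doubly logarithmic number of bits was about $0.524$, or
$0.536$ without weights~\cite{BNW23}. The main tool is a deterministic online
filter that reduces the graph to constant degree at almost no cost to the
competitive guarantee.
\end{abstract}

\section{Introduction}

Randomization is essential in online bipartite matching. Deterministic
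algorithms cannot beat the ratio $1/2$, while the \ranking{} algorithm of Karp,
Vazirani and Vazirani~\cite{KVV90} attains $1-1/e$, which is optimal.
Aggarwal, Goel, Karande and Mehta~\cite{AGKM11} extended this guarantee to the
following problem.

\medskip\noindent
\textsc{Online vertex-weighted bipartite matching:} A set $U$ of $n$ vertices
with positive weights $b_u$ is given. The vertices of a second set $V$ are
revealed in sequence, each with its neighborhood in $U$. Each must at once be
matched to a free neighbor or be dropped for good. The value of the matching
is the total weight of the vertices of $U$ that it covers.

\medskip\noindent
Since the ratio $1-1/e$ cannot be raised, we ask how much randomness it takes
to reach it.

\medskip\noindent{\bf Known bounds on the number of random bits:}
\ranking{} draws a permutation of $U$, which costs $\Theta(n\log n)$ bits.
For unweighted graphs, D\"urr, Konrad and Renault~\cite{DKR16} come within any
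constant of $1-1/e$ with $O(n)$ bits. A general non-constructive sampling
argument~\cite{BKKK11} replaces the randomness of \ranking{} by a logarithmic
number of advice bits; see~\cite{PB19}. In the other direction, Pena and
Borodin~\cite{PB19} proved that about $\log\log n-\log\log\log n$ bits, even of
advice, are needed to beat $1/2$ by a constant. Buchbinder, Naor and
Wajc~\cite{BNW23}, in the work closest to ours, showed that
$(1+o(1))\log\log n$ random bits are enough to beat $1/2$. Their ratio is about
$0.536$ for unweighted graphs and $0.524$ with vertex weights. We show that the
same number of bits yields the optimal ratio, up to $o(1)$.

\subsection{Overview of the Result}

\noindent{\bf The solution with unlimited randomness:}
The \pgreedy{} algorithm of~\cite{AGKM11} draws $x_u\in[0,1]$ uniformly for
each $u\in U$ and gives $u$ the \emph{bid} $b_u(1-e^{x_u-1})$. Every arrival
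goes to the highest bidder among its free neighbors.

To save random bits, one would like to fix a table of $K$ bid vectors and use
a random row. The table must then work for all inputs at once, and a union
bound does not provide this. Each arrival may use a different edge in each
row, so describing the relevant part of the input can take $K\log n$ bits per
arrival. Concentration pays for only $O(K)$ bits per vertex.

Our remedy is to simulate all the rows together and to keep an edge only if it
is useful in a constant fraction of them. The kept graph has constant degree,
so it is described by $O(\log n)$ bits per vertex, and $K=O(\log n)$ rows become
enough.

Let $\eps\le 1/8$ be a power of $1/2$, and put
\[
 \delta=\eps^2,\qquad D=1/\delta,\qquad q=8D^2,\qquad
 \varphi(r)=1-(1-1/q)^r .
\]
A \emph{table} is a list of rank vectors $r^1,\dots,r^K\in\{1,\dots,q\}^U$,
where $K$ is a power of two. In row $k$, vertex $u$ bids
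$p^k_u=b_u\varphi(r^k_u)$. Each row maintains its own matching. When $v$
arrives with neighborhood $N(v)$, define for $S\subseteq N(v)$
\[
 P_v(S)=\frac1K\sum_{k=1}^K\max\{p^k_u: u\in S\text{ is free in row }k\},
 \qquad\text{where }\max\emptyset=0 .
\]

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\fgreedy}
Pick a row uniformly at random. Its matching is the output.\;
\ForEach{arriving $v\in V$}{
 Start with $S=\emptyset$, and apply the following rules until neither applies.\;
 \quad\emph{Drop:} remove a vertex $u\in S$ with $P_v(S)-P_v(S-u)<\delta b_u$.\;
 \quad\emph{Add:} insert the heaviest $u\in N(v)\setminus S$ with $b_u>P_v(S)$ and
 $P_v(S+u)-P_v(S)>2\delta b_u$.\;
 Call the final set $S_v$. In every row, match $v$ to the highest free bidder
 in $S_v$, if there is one, with ties resolved by vertex id.\;
}
\end{algorithm}

\medskip\noindent{\bf Remarks:}
The algorithm uses $\log K$ random bits; logarithms written $\log$ are binary.
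The table is a fixed part of the algorithm, and the adversary may know it. The
sets $S_v$ do not depend on the chosen row.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{itemize}
\item[(a)] For every $0<\eps\le1/2$, online vertex-weighted bipartite matching
has a $(1-1/e-\eps)$-competitive algorithm that uses
$\log\log n+O(\log(1/\eps))$ random bits.
\item[(b)] If $n^{-1/4}\le\eps\le1/50$, every $(1-1/e-\eps)$-competitive
algorithm uses at least $\log\log n+\log(1/\eps)-8$ random bits, even when all
weights are equal.
\end{itemize}
\end{theorem}

The table behind part (a) comes from the probabilistic method and may depend
on the weights. It can be found by exhaustive search before the first arrival.
At the price of a worse dependence on $\eps$, an explicit table also works.

\begin{theorem}\label{thm:explicit}
For every fixed $\eps>0$, the ratio $1-1/e-\eps$ is achieved by a uniform
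polynomial-time algorithm with $\log\log n+2^{\mathrm{poly}(1/\eps)}$ random
bits. The ratio $1-1/e-o(1)$ is achieved in polynomial time with
$(1+o(1))\log\log n$ bits.
\end{theorem}

Our last result covers $\eps=0$, and so contains the guarantee
of~\cite{AGKM11}. It places no bound on running time.

\begin{theorem}\label{thm:exact}
A ratio of at least $1-1/e$ can be achieved with $O(\log n)$ random bits, and
it requires $\Omega(\log n)$ bits.
\end{theorem}

\subsection{Implications of the Result}

\noindent{\bf A threshold of constant width:}
With at most $\log\log n-1$ bits, no algorithm beats $1/2+o(1)$ (see the remark
after Lemma~\ref{lem:lower}). With $\log\log n+c$ bits, for a large constant
$c$ and $n\to\infty$, the best ratio is $1-1/e-2^{-\Theta(c)}$. Thus almost the
whole benefit of randomization appears within a constant number of bits of
$\log\log n$.

\medskip\noindent{\bf Single-bid budgeted allocations:}
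Suppose that agent $i$ has budget $B_i$ and bids either $b_i$ or $0$ on each
item. The reduction of~\cite{AGKM11} to vertex-weighted matching is
deterministic. Hence all our upper bounds apply to this problem, with
$n=\sum_i\lceil B_i/b_i\rceil$.

\medskip\noindent{\bf Advice:}
An oracle can name the best row. So $\log\log n+O(\log(1/\eps))$ bits of advice
give a deterministic algorithm the ratio $1-1/e-\eps$. For constant $\eps$ this
matches the lower bound of~\cite{PB19} up to lower-order terms.

\medskip\noindent{\bf What remains open:}
We do not determine the coefficient of $\log(1/\eps)$ in
Theorem~\ref{thm:main}. Our proofs place it between $1$ and $18+o(1)$. We also
do not know an explicit table that meets the bound of part (a).

\subsection{Other Related Work}

Another line of work extends~\cite{AGKM11} to richer objectives. For budgeted
allocation with arbitrary bids, Panigrahi and Zhang~\cite{PZ26} showed that
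$1-1/e$ is unattainable, and Huang, Patton, Yang and Zhao~\cite{HPYZ26} obtained
$0.530$. For edge weights with free disposal, the known ratios are below
$1-1/e$~\cite{FH26,HPYZ26}. Cheng~\cite{Che26} obtained $1-1/e$ for reusable
vertices with a common duration, together with a strict gain on bounded
instances, similar in spirit to our Lemma~\ref{lem:surplus}. We do not improve
any of these ratios.

Our proofs borrow several ideas. Splitting the weight of a match between its
endpoints is due to Devanur, Jain and Kleinberg~\cite{DJK13}. Mihail and
Tr\"obst~\cite{MT24} applied bounded differences to \ranking{} and its weighted
version. Replacing a distribution by a small sample of it goes back at least to
Newman~\cite{New91}. The lower bound combines the random elimination
of~\cite{KVV90} with the grouping of vertices by status used in~\cite{PB19}.
The explicit table is an almost independent sample space~\cite{NN93}, as
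in~\cite{BNW23}, and we analyze it with the path-counting argument of Nguyen and
Onak~\cite{NO08}.

\medskip\noindent{\bf Roadmap:}
Section~\ref{sec:prelim} fixes notation and reviews \pgreedy.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Appendices~\ref{app:explicit} and~\ref{app:exact} prove
Theorems~\ref{thm:explicit} and~\ref{thm:exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Statement}

An input is a finite bipartite graph $G(U,V,E)$ with an arrival order on $V$.
There is no bound on $|V|$. Let $M^*$ be a maximum-weight matching and $\OPT$ its
weight. An algorithm \emph{uses $m$ random bits} if it is the uniform mixture of
$2^m$ deterministic online algorithms. It is \emph{$c$-competitive} if its
expected value $\ALG$ is at least $c\cdot\OPT$ on every input. We write
$\Gamma=1-1/e$, $z^+=\max\{z,0\}$, and $b(S)=\sum_{u\in S}b_u$.

\begin{definition}[Greedy run, prices and profits]
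Fix bids $p_u\in[0,b_u]$. Order $U$ by bid, and then by id, and say that higher
vertices are \emph{preferred}. The \emph{greedy run} on a graph $H$ matches each
arrival to its most preferred free neighbor. The \emph{price} $\beta_v$ is the
bid of the partner of $v$, or $0$ if there is none. The \emph{profit} $\alpha_u$
is $b_u-p_u$ if $u$ ends up matched, and $0$ otherwise.
\end{definition}

Prices and profits are nonnegative, and they add up to the weight of the
matching. The \emph{status} of $u$ records whether it ends up matched. Let $H-a$
denote $H$ with all edges at $a\in U$ removed. The next fact is
standard~\cite{KVV90,AGKM11}.

\begin{lemma}\label{lem:delete}
Compare the greedy runs on $H$ and $H-a$ with the same bids, and let $\beta$ and
$\beta'$ be their prices.
\begin{itemize}
\item[(i)] The runs agree as long as $a$ is unmatched in $H$.
\item[(ii)] We have $\beta'_v\le\beta_v$ for all $v$. The intervals
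$(\beta'_v,\beta_v]$ are pairwise disjoint subsets of $[0,p_a]$.
\item[(iii)] At most two vertices of $U$ change status, and each of them bids at
most $p_a$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $a$ as never free in $H-a$. We claim that at all times the free set in
$H$ equals the free set in $H-a$ plus at most one extra vertex, which is
initially $a$. An arrival that does not take the extra vertex in $H$ behaves
identically in both runs. Suppose it does take the extra vertex. Then in $H-a$
it either takes a less preferred vertex, which becomes the new extra vertex, or
takes nothing, after which the free sets coincide. This proves the claim and
(i). The bids of the successive extra vertices do not increase, and each
changed price drops from one of these bids to the next, or finally to $0$. This
gives (ii). Only $a$ and the final extra vertex can change status.
\end{proof}

\subsection{Warm-up: Analysis of \pgreedy}

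We recall the argument of~\cite{DJK13}, keeping a surplus term for use in
Appendix~\ref{app:exact}. In \pgreedy{} the bid $p_u$ has density $1/(b_u-p)$ on
$[0,\Gamma b_u]$.

\begin{lemma}\label{lem:warm}
Suppose that all non-isolated vertices of $U$ have weight at most $1$. Fix an
edge $(u,v)$ and all bids except $p_u$. In the run on $G-u$, let $\theta$ be the
price of $v$, and let $c$ be the minimum of $\Gamma b_u$ and the prices of those
$G$-neighbors of $u$ that arrive before $v$. Then in the run on $G$,
\[
 \E[\alpha_u+\beta_v]\ \ge\ \Gamma b_u+\tfrac12(\theta-c)^2 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delete}(i), $u$ is matched whenever $p_u>\min\{c,\theta\}$.
Integrating $b_u-p$ against the density gives
$\E\alpha_u\ge\Gamma b_u-\min\{c,\theta\}$. By part (ii), $\beta_v\ge\theta$
always. If $\theta<p_u<c$, then $u$ is matched to $v$ and $\beta_v=p_u$. The
density is at least $1$, so $\E\beta_v\ge\theta+\frac12((c-\theta)^+)^2$. Add the
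two bounds and use $|\theta-c|\le1$.
\end{proof}

Summing over the edges of $M^*$ gives $\ALG\ge\Gamma\cdot\OPT$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For part (a) we prove the ratio $\Gamma-6\eps$, where $\eps\le1/8$ is a power of
$1/2$. Rescaling $\eps$ then gives the statement. In this section and in
Appendix~\ref{app:explicit}, bids have the form $p_u=b_u\varphi(r_u)$. We write
$\E$ for the expectation over independent uniform ranks and $\avg$ for the
average over the rows of the table. We will use that
\begin{equation}\label{eq:phi}
 \varphi(r+1)-\varphi(r)=\frac{1-\varphi(r)}q,\qquad \varphi(q)\ge\Gamma,\qquad
 \frac1q\le\varphi(r)\le\frac23\quad(1\le r\le q).
\end{equation}

\begin{definition}[Score]
Consider the greedy run on a graph $H$ and a pair $(u,v)\in U\times V$, which
need not be an edge of $H$. Let $\hat\beta$ be the point of $[b_u/q,\,b_u]$
closest to $\beta_v$; we call it the \emph{clipped price}. The \emph{score} of
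the pair is
\[
 Z_{uv}(H)=\hat\beta+(b_u-p_u)h,\qquad
 h=\begin{cases}
 1&\text{if $u$ ends up matched},\\[2pt]
 \min\left\{1,\dfrac{(p_u-\hat\beta)^+}{\eps b_u}\right\}&\text{otherwise.}
 \end{cases}
\]
For a set $M$ of vertex-disjoint pairs, let $Z_M(H)=\sum_{(u,v)\in M}Z_{uv}(H)$,
and let $b(H,M)$ be the total weight of the vertices of $U$ touched by $H$ or
by $M$.
\end{definition}

\begin{observation}\label{obs:lip}
We have $0\le Z_{uv}\le2b_u$. With $\hat\beta$ fixed, changing the status or the
bid of $u$ changes $Z_{uv}$ by at most $b_u$. With the status and the bid fixed,
$Z_{uv}$ is a $(1/\eps)$-Lipschitz function of $\hat\beta$.
\end{observation}

\begin{definition}[Faithful table]
A table is \emph{faithful} if, for every input graph $H$ of maximum degree at
most $D$ and every set $M$ of vertex-disjoint pairs,
\[
 \avg Z_M(H)\ \ge\ \E Z_M(H)-\tfrac12\eps^3\,b(H,M).
\]
\end{definition}

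\subsection*{Overview of the proof}

The filter may discard every edge of $M^*$, so it is not enough to apply the
guarantee of~\cite{AGKM11} to the kept graph. The score makes up for a missing
edge $(u,v)$ by crediting $u$ when it stays free although it would have outbid
the partner of $v$. With independent ranks, every pair has expected score about
$\Gamma b_u$ or more (Lemma~\ref{lem:score}). The filter ensures that the extra
credit is small on average over the rows. It also keeps the degrees bounded, so
a faithful table transfers the bound from independent ranks to the rows
(Lemma~\ref{lem:reduction}). We then show that a small random table is faithful
(Lemma~\ref{lem:random}). The lower bound is proved last.

\subsection*{Formal proof}

\begin{lemma}\label{lem:score}
For every graph $H$ and every pair $(u,v)$, we have
$\E Z_{uv}(H)\ge(\Gamma-2\eps)b_u$.
\end{lemma}
\begin{proof}
Fix all ranks except $r_u$, and let $\theta$ be the clipped price of $v$ in
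$H-u$. By Lemma~\ref{lem:delete}, $\hat\beta\ge\theta$, with equality if $u$ ends
up unmatched. Therefore $h=1$ whenever $p_u\ge\theta+\eps b_u$.

Let $s\in\{1,\dots,q\}$ be the least rank with $b_u\varphi(s)\ge\theta+\eps b_u$.
If there is none, then $\theta>(\Gamma-\eps)b_u$ and we are done. Otherwise
$b_u\varphi(s)\le\theta+\eps b_u+b_u/q$, by minimality and \eqref{eq:phi}. Hence
\[
 \E Z_{uv}\ \ge\ \theta+\frac{b_u}q\sum_{r=s}^q\bigl(1-\varphi(r)\bigr)
 \ =\ \theta+b_u\bigl(\varphi(q+1)-\varphi(s)\bigr)
 \ \ge\ \Bigl(\Gamma-\eps-\frac1q\Bigr)b_u. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:stop}
On each arrival, \fgreedy{} applies at most $4/\delta^2$ rules.
\end{claim}
\begin{proof}
Let $\Phi(S)=P_v(S)-\frac32\delta\,b(S)$. Adding or dropping $u$ raises $\Phi$ by
more than $\delta b_u/2$. Let $w$ be the weight of the first vertex added. Since
$P_v(S+u)-P_v(S)\le P_v(\{u\})$, any vertex added later was already eligible at
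the first step. So its weight is at most $w$, and $\Phi\le P_v\le w$ throughout.
After the first step $\Phi>\delta w/2$, so every vertex added later has
$b_u>P_v(S)\ge\Phi(S)>\delta w/2$. Thus every step raises $\Phi$ by more than
$\delta^2w/4$.
\end{proof}

\begin{claim}\label{cl:sparse}
Let $H$ consist of the edges $(u,v)$ with $u\in S_v$. Then $H$ has maximum degree
at most $D$, and the vertices of $U$ that it touches have total weight at most
$D\cdot\OPT$.
\end{claim}
\begin{proof}
If $u\in S_v$, then $P_v(S_v)-P_v(S_v-u)\ge\delta b_u$. A row contributes to this
difference only if it matches $v$ to $u$, and then it contributes at most
$b_u/K$. So every edge of $H$ is used in at least $\delta K$ rows. A row uses at
most one edge at any vertex, which gives the degree bound. Moreover, each vertex
touched by $H$ is matched with probability at least $\delta$, and $\ALG\le\OPT$.
\end{proof}

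\begin{lemma}\label{lem:reduction}
With a faithful table, \fgreedy{} is $(\Gamma-6\eps)$-competitive.
\end{lemma}
\begin{proof}
Each row performs the greedy run on the graph $H$ of Claim~\ref{cl:sparse}, and
$\avg\beta_v=P_v(S_v)$. Let $M$ consist of the edges $(u,v)\in M^*$ with
$b_u>P_v(S_v)$. Every other edge of $M^*$ satisfies
$\avg(\alpha_u+\beta_v)\ge b_u$.

Let $(u,v)\in M$. In every row, the definition of the score gives
\[
 Z_{uv}(H)\ \le\ \alpha_u+\beta_v+\frac{b_u}q
 +\frac1\eps\,(p_u-\beta_v)^+\cdot\mathbf 1[u\text{ ends up unmatched}].
\]
If $u\in S_v$, the last term vanishes, because a free member of $S_v$ never bids
more than $\beta_v$. If $u\notin S_v$, its average is at most
$(P_v(S_v+u)-P_v(S_v))/\eps$. Since the Add rule does not apply to $u$, this is
at most $2\delta b_u/\eps=2\eps b_u$. In both cases,
\begin{equation}\label{eq:edge}
 \avg(\alpha_u+\beta_v)\ \ge\ \avg Z_{uv}(H)-3\eps b_u .
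\end{equation}
By Claim~\ref{cl:sparse}, $b(H,M)\le(D+1)\OPT\le2\,\OPT/\eps^2$. Faithfulness and
Lemma~\ref{lem:score} now give
\[
 \avg Z_M(H)\ \ge\ (\Gamma-2\eps)\sum_{(u,v)\in M}b_u-\eps\,\OPT .
\]
The dependence of $H$ and $M$ on the table is harmless, because faithfulness
covers all $H$ and $M$. Combining this bound with \eqref{eq:edge},
\[
 \ALG\ \ge\sum_{(u,v)\in M^*}\avg(\alpha_u+\beta_v)\ \ge\ (\Gamma-6\eps)\OPT.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:random}
Fix the weights, and let $\lambda=\eps^3/(4q)$. If
$K\ge18(D+3)\ln(2nD)/(\lambda\eps)^2$, then a table with independent uniform
entries is faithful with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
The weights may vary widely, so we treat one scale at a time. Given $H$, $M$ and
an integer $t$, let $M_t$ consist of the pairs $(u,v)\in M$ with
$2^t\le b_u<2^{t+1}$. We consider only those $t$ for which $M_t\neq\emptyset$.
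Let $A_t$ be the set of vertices $a\in U$ that are touched by $H$ or $M$ and have
$b_a>2^t/q$. Let $H_t$ consist of the edges of $H$ at $A_t$.

\smallskip\noindent\emph{Light vertices do not matter.}
Suppose that $b_a\le2^t/q$ and $(u,v)\in M_t$. Then $p_a<b_u/q\le p_u$. By
Lemma~\ref{lem:delete}, removing the edges at $a$ changes neither the status of
$u$ nor the clipped price of $v$. Hence $Z_{M_t}(H)=Z_{M_t}(H_t)$ for every rank
vector.

\smallskip\noindent\emph{Counting.}
Delete the online vertices touched by neither $H_t$ nor $M_t$, and number the
rest in order of arrival. At most $n(D+1)$ remain. Call the resulting triple
$(A_t,H_t,M_t)$ a \emph{pattern} of size $N=|A_t|$. It determines $t$ and the
function $Z_{M_t}(H_t)$ of the ranks. To specify a pattern, it suffices to list
for each vertex of $A_t$ its name, its at most $D$ neighbors, and its partner in
$M_t$, if any. So there are at most $(2nD)^{(D+2)N}$ patterns of size $N$.

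\smallskip\noindent\emph{Concentration.}
Fix a pattern, and change the rank of one vertex $a\in A_t$ in three steps:
remove its edges, change its rank, and restore its edges. In the first step at
most two statuses change, by Lemma~\ref{lem:delete}(iii). By part (ii), the
clipped prices of the pairs in $M_t$ change by at most $2^{t+1}$ in total. So by
Observation~\ref{obs:lip}, $Z_{M_t}$ changes by at most $2^{t+1}(2+1/\eps)$. The
same holds for the third step. The second step affects only the score of $a$, by
at most $2^{t+1}$. The total is at most $2^{t+1}(5+2/\eps)\le6\cdot2^t/\eps$.

Thus $\avg Z_{M_t}(H_t)$ is a function of $KN$ independent entries, each of which
can change it by at most $c=6\cdot2^t/(\eps K)$. By McDiarmid's
inequality~\cite{McD89}, it falls more than $z$ below its mean with probability
at most $\exp(-2z^2/(KNc^2))$. For $z=\lambda2^tN$ this is
\[
 \exp\bigl(-\lambda^2\eps^2KN/18\bigr)\ \le\ (2nD)^{-(D+3)N}.
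\]
The probability that this happens for some pattern is therefore at most
$\sum_{N\ge1}(2nD)^{-N}\le1/n$.

If it happens for no pattern, then for all $H$ and $M$,
\[
 \E Z_M(H)-\avg Z_M(H)\ \le\ \lambda\sum_t2^t|A_t|
 \ \le\ 2q\lambda\,b(H,M)\ =\ \tfrac12\eps^3\,b(H,M).
\]
The second inequality holds because $a\in A_t$ implies $2^t<qb_a$.
\end{proof}

The lemma provides a faithful table with $K=O(\eps^{-18}\log(n/\eps))$ rows.
Together with Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:main}(a).

\subsection*{The lower bound}

We build an input that holds all $K$ deterministic algorithms to about $\Gamma$,
and at the same time holds $\Omega(\log n)$ of them to about $1/2$.

\begin{lemma}\label{lem:lower}
Let $d\ge2$ and $0\le\kappa\le K$ be integers. On unweighted inputs with $|U|=n$,
the uniform mixture of any $K$ deterministic algorithms has competitive ratio at
most
\[
 \Gamma-\Bigl(\frac12-\frac1e\Bigr)\frac\kappa K+\frac1d+\frac{d^22^\kappa}n .
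\]
\end{lemma}
\begin{proof}
Call $\kappa$ of the algorithms \emph{targets}. We generate a random input in
$d^2$ rounds. Initially all vertices of $U$ are \emph{active}. In each round:
\begin{enumerate}
\item Sort the active vertices into at most $2^\kappa$ classes, according to which
targets have matched them so far. Split each class into groups of size $d$ and at
most one smaller group.
\item For each group, present an online vertex adjacent to exactly that group.
\item Afterwards, retire at most one vertex from each group, using fresh
randomness, so that each member is retired with probability exactly $1/d$.
\end{enumerate}
At the end, each vertex that is still active receives a private neighbor. A
retired vertex can be matched to the online vertex of its last group, so
$\OPT=n$. The construction simulates the targets and never looks at the random
bits of the mixture.

Put $\rho=1-1/d$, and fix one of the $K$ algorithms. Let $g_t$ be the expected
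number of active vertices that it has left free after step 2 of round $t$, and
set $g_0=n/\rho$. In expectation, round $t$ starts with $n\rho^{t-1}$ active
vertices, of which $\rho g_{t-1}$ are free. A vertex retired while free stays
free. So the expected number of vertices that end up unmatched is at least
$\sum_tg_t/d$.

At most one vertex per group is matched in a round, so
$g_t\ge\rho g_{t-1}-n\rho^{t-1}/d-2^\kappa$. By induction,
$g_t\ge n\rho^{t-1}(1-t/d)-d2^\kappa$. The first $d$ rounds already give
\[
 \frac1d\sum_tg_t\ \ge\ \frac nd\sum_{t=1}^d\rho^{t-1}\Bigl(1-\frac td\Bigr)-d2^\kappa
 \ =\ n\rho^d-d2^\kappa\ \ge\ n\Bigl(\frac1e-\frac1d\Bigr)-d2^\kappa .
\]
For a target, each group starts the round entirely free or entirely matched.
Hence $g_t\ge\rho^2g_{t-1}-2^\kappa$, and by induction
$g_t\ge n\rho^{2t-1}-d2^\kappa$. Summing over all rounds and using
$\rho^{2d^2}\le1/d$,
\[
 \frac1d\sum_tg_t\ \ge\ n\,\frac{\rho\,(1-\rho^{2d^2})}{1+\rho}-d^22^\kappa
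 \ \ge\ n\Bigl(\frac12-\frac1d\Bigr)-d^22^\kappa .
\]
Average over the $K$ algorithms, and fix an input on which the mixture does no
better than its expectation.
\end{proof}

To prove Theorem~\ref{thm:main}(b), take $d=\lceil n^{1/4}\rceil$ and
$\kappa=\min\{K,\lfloor\frac14\log n\rfloor\}$. The last two terms in the lemma add
up to at most $5n^{-1/4}\le5\eps$. A ratio of $\Gamma-\eps$ therefore forces
$\kappa/K\le6\eps/(\frac12-\frac1e)<46\eps<1$. So
$\kappa=\lfloor\frac14\log n\rfloor$, which is at least $\frac15\log n$ because
$n\ge50^4$. Hence $K\ge(\log n)/(230\eps)$, and taking logarithms completes the
proof. \qed

\medskip\noindent{\bf Remark:}
If $K\le\frac12\log n$, take $\kappa=K$ and $d=\lceil n^{1/6}\rceil$. The ratio is
then at most $\frac12+O(n^{-1/6})$.

\appendix

\section{An Explicit Faithful Table}\label{app:explicit}

We use the following result of Naor and Naor~\cite{NN93}; see also~\cite{BNW23}.
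\begin{quote}
For all $N$, $\ell$ and $\gamma>0$ there is a list of $K$ strings in $\{0,1\}^N$,
with $\log K\le\log\log N+O(\ell+\log(1/\gamma))$, such that any $\ell$
coordinates of a uniformly chosen string are within total variation distance
$\gamma$ of uniform. The list can be computed in time polynomial in $N$ and $K$.
\end{quote}
By repeating the strings almost equally often, we may assume that $K$ is a power
of two. Put
\[
 T=24qD^2/\eps^3,\qquad L=4q(T+q),\qquad \ell=2(D+1)D^{2L}\log q,\qquad
 \gamma=\eps^3/16 .
\]
Take $N=n\log q$, and read each string as a rank vector.

\begin{lemma}\label{lem:explicit}
This table is faithful for every choice of weights.
\end{lemma}
\begin{proof}
Fix $H$ and $M$, and write $B=b(H,M)$. Call two vertices of $U$ \emph{rivals} in a
graph if they have a common neighbor. Each vertex has at most $D^2$ rivals in $H$.

\smallskip\noindent\emph{Step 1: bounding the spread of the weights.}
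For a uniform shift $s\in[0,T)$, place $u$ in band $\lfloor(s+\ln b_u)/T\rfloor$.
Let $X$ be the set of vertices that have a rival in a higher band. Rivals with
$b_u<b_{u'}$ lie in different bands with probability at most
$\ln(b_{u'}/b_u)/T$, and $b_u\ln(b_{u'}/b_u)\le b_{u'}$. So some shift gives
$b(X)\le D^2B/T$. Fix it, and obtain $H'$ by removing all edges at $X$. The offline
vertices of any component of $H'$ lie in a single band.

Removing the edges at one vertex $a$ changes the prices by at most $b_a$ in total.
It changes the status of at most two vertices, each of weight at most $qb_a$, by
Lemma~\ref{lem:delete} and \eqref{eq:phi}. So by Observation~\ref{obs:lip} it
changes $Z_M$ by at most $(2q+1/\eps)b_a\le3qb_a$. Hence, for every rank vector,
\begin{equation}\label{eq:cut}
 |Z_M(H)-Z_M(H')|\ \le\ 3qD^2B/T\ =\ \eps^3B/8 .
\end{equation}

\noindent\emph{Step 2: the greedy run on $H'$ is local.}
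The partner of $u$ is its earliest neighbor that is not matched to a vertex
preferred to $u$, if such a neighbor exists. So it is determined by the partners
of the rivals preferred to $u$. A \emph{climb} from $u$ is a sequence
$u=u_0,u_1,\dots,u_L$ in which each $u_i$ is a rival of $u_{i-1}$ in $H'$ and is
preferred to it. At most $2D^{2L}$ vertices lie within $L$ rival steps of $u$.
Their ranks determine whether there is a climb from $u$. If there is none, they
also determine the partner of $u$.

We now bound the probability of a climb under independent ranks. Within a
component, the natural logarithms of all possible bids lie in an interval of
length $T+\ln q$. Divide this interval into $L$ cells of length at most $1/(4q)$.
By \eqref{eq:phi}, $\varphi(r+1)/\varphi(r)\ge1+1/(2q)>e^{1/(4q)}$. So a given
vertex lands in a given cell with probability at most $1/q$. In a climb, the
vertices $u_1,\dots,u_L$ are distinct and their cells are nondecreasing. There are
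at most $D^{2L}$ choices for the vertices and $\binom{2L-1}{L}\le4^L$ choices for
the cells. A climb from $u$ therefore exists with probability at most
$(4D^2/q)^L=2^{-L}$.

\smallskip\noindent\emph{Step 3: applying almost independence.}
Let $(u,v)\in M$. The score $Z_{uv}(H')$ is determined by the ranks and partners
of $u$ and of the at most $D$ neighbors of $v$ in $H'$. Let $Y=Z_{uv}(H')$ if there
is no climb from any of these vertices, and $Y=0$ otherwise. Then
$0\le Y\le Z_{uv}(H')\le2b_u$, and $Y$ depends on a fixed set of at most $\ell$
bits. Therefore
\[
 \avg Z_{uv}(H')\ \ge\ \avg Y\ \ge\ \E Y-2\gamma b_u
 \ \ge\ \E Z_{uv}(H')-2b_u\bigl(\gamma+(D+1)2^{-L}\bigr).
\]
Since $(D+1)2^{-L}\le\gamma$, the loss is at most $\eps^3b_u/4$. Sum over $M$, and
apply \eqref{eq:cut} once to the average and once to the expectation. The total
loss is at most $\eps^3B/2$.
\end{proof}

Since $\ell=2^{\mathrm{poly}(1/\eps)}$, the first part of
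Theorem~\ref{thm:explicit} follows from Lemmas~\ref{lem:reduction}
and~\ref{lem:explicit}. By Claim~\ref{cl:stop}, each arrival takes a number of
arithmetic operations polynomial in $n$, $K$ and $1/\eps$. For the second part,
let $\eps$ tend to $0$ so slowly that $\ell=o(\log\log n)$.

\section{Attaining $1-1/e$ Exactly}\label{app:exact}

The lower bound in Theorem~\ref{thm:exact} is Theorem~\ref{thm:main}(b) with
$\eps=n^{-1/4}$. For the upper bound, we first show that \pgreedy{}, with its
original continuous bids, has a small margin to spare.

\begin{lemma}\label{lem:surplus}
\pgreedy{} is $(\Gamma+\xi)$-competitive, where $\xi=2^{-14}n^{-4}$.
\end{lemma}
\begin{proof}
Let $w$ be a heaviest non-isolated vertex of $U$, and scale the weights so that
$b_w=1$. Then $\OPT\le n$. Let $v$ be the first neighbor of $w$ to arrive. By
Lemma~\ref{lem:warm}, the endpoints of the edges of $M^*$ collect at least
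$\Gamma\cdot\OPT$ in expected prices and profits. It suffices to find a surplus
of $2^{-14}n^{-3}$.

If $M^*$ does not cover $v$, then $\E\beta_v\ge\E p_w=1/e$ is such a surplus.
Otherwise let $(u,v)\in M^*$, and take $\theta$ and $c$ as in
Lemma~\ref{lem:warm}. Put $s=1/(6n)$. A non-isolated vertex bids more than
$\Gamma-s$ with probability at most $es$. So with probability at least $1/2$, no
such vertex other than $u$ and $w$ does. Fix the bids outside $\{u,w\}$ so that
this event holds.

If $u=w$, then $c=\Gamma$ and $\theta\le\Gamma-s$, so $(\theta-c)^2\ge s^2$. If
$u\ne w$, then $c$ does not depend on $p_w$, because $w$ has no neighbor before
$v$. Also $\theta=p_w$ whenever $p_w>\Gamma-s$. Since $p_w$ has density at least
$1$,
\[
 \E(\theta-c)^2\ \ge\ \int_{\Gamma-s}^{\Gamma}(p-c)^2\,dp\ \ge\ s^3/12 .
\]
In both cases Lemma~\ref{lem:warm} gives a surplus of at least
$s^3/48\ge2^{-14}n^{-3}$.
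\end{proof}

We now filter whole arrivals. Keep $v$ if \pgreedy, run on the vertices kept so
far followed by $v$, would match $v$ with probability more than $\xi/(2n)$. This
test is deterministic. The expected number of matches is at most $n$, so at most
$2n^2/\xi$ vertices are kept. Let $G'$ be the graph they form with $U$.

Let $G''$ be $G'$ together with the at most $n$ discarded vertices that $M^*$
covers. The runs on $G'$ and $G''$ agree unless one of these vertices would find a
free neighbor in the run on $G'$. This has probability at most $\xi/2$. Applying
Lemma~\ref{lem:surplus} to $G''$, we see that the expected value of \pgreedy{} on
$G'$ is at least $(\Gamma+\xi/2)\OPT$.

There are $2^{O(n^3/\xi)}$ possibilities for $G'$, and the value of a run on $G'$
lies in $[0,\OPT(G')]$. By Hoeffding's inequality and a union bound, some list of
$K=O(n^3/\xi^3)$ bid vectors has, on every such $G'$, an average value within
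$(\xi/2)\OPT(G')$ of the expectation. Running the greedy rule on $G'$ with a random
member of this list earns at least $\Gamma\cdot\OPT$ in expectation, and it uses
$\log K=O(\log n)$ bits. This proves Theorem~\ref{thm:exact}.

\end{document}
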